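\documentclass{amsart}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{{\mathcal R}}
\newcommand{\bmR}{\bar{\mathcal R}}
\newcommand{\cR}{\check{\mathcal R}}
\newcommand{\tJ}{{\mathcal J}}
\newcommand{\bj}{\bar\jmath}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Self-duality of dynamical quantum groups]
{A short proof of the self-duality of dynamical quantum groups at roots of $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
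\maketitle

\section{Introduction}

{\bf 1.} Dynamical quantum groups go back to Felder \cite{Fe}, and dynamical
twists to Babelon \cite{Ba}. A dynamical twist $\tJ$ of a Hopf algebra produces
two quantum groupoids, one due to Xu \cite{Xu} and the other to Etingof and
Varchenko \cite{EV}. For $U_q(\g)$, such a twist can be obtained by solving a
linear equation, the ABRR equation of \cite{ABRR}. Etingof, Schedler and
Schiffmann \cite{ESS} extended this method to generalized Belavin-Drinfeld
triples.

Etingof and Nikshych \cite{EN} carried these constructions over to roots of
unity. There the two quantum groupoids become finite dimensional weak Hopf
algebras $H_\tJ$ and $D_\tJ=H_\tJ^{*op}$. Their main theorem
\cite[Theorems 5.3.2 and 5.4.1]{EN} concerns the twist of the small quantum group
attached to an automorphism $T$ of the Dynkin diagram. It says that the
$R$-matrix of $H_\tJ$ gives an isomorphism $\rho:D_\tJ\to H_\tJ$.

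The proof in \cite{EN} is a computation. One expands the twisted $R$-matrix in a
PBW basis, solves the ABRR equation to first order, and checks that the resulting
coefficients are invertible. For $T\neq\id$ the coefficients form matrices
indexed by the orbits of $T$, and a second computation finds their determinants.
The theorem is presented in the survey \cite{NV} and used in \cite{E}; we know of
no other proof of it.

{\bf 2.} The purpose of this paper is to prove the theorem for all $T$ at once,
without computing any coefficient of the twist beyond its prescribed Cartan part.

The idea is the following. Let $R$ be the $R$-matrix of $U=U_q(\g)$ and $J$ the
solution of the ABRR equation. Everything comes down to showing that if
$B_0\subset U$ is a subalgebra containing the Cartan part, and
$J_{21}^{-1}RJ\in B_0\ot U$, then $B_0=U$. A single projection shows that
$J_{21}$ and $RJ$ lie in $B_0\ot U$. The ABRR equation says that, up to a Cartan
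factor, $RJ$ is obtained from $J$ by an automorphism of \emph{either one} of the
two tensor factors. Hence $R_{21}J_{21}$ and $J$ lie in $B_0\ot U$ as well.
Dividing, we find that so do $R_{21}$ and $R$, and thus $B_0=U$.

No result of \cite{EN} is assumed. Our only inputs are the standard facts about
$U$ listed in Section~\ref{qg}. The paper has three parts.

1. We construct $H_\tJ$ and $\rho$ (Section~\ref{wha}). This is the usual
reconstruction from a tensor functor to bimodules (\cite{H},
\cite[Section 7.23]{EGNO}), written out for our case. No twisting theory of weak
Hopf algebras is needed, and the antipode comes from the inverse of the
$R$-matrix.

2. We construct the twist (Section~\ref{twist}). The method, based on two
commuting three-component operators, belongs to \cite{ABRR} and \cite{ESS}. We
shorten it by treating these operators as elements to be diagonalized.

3. We prove self-duality (Section~\ref{self}). As in \cite{EN}, we use that the
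image of $\rho$ is a subalgebra. For Hopf algebras this goes back to Radford
\cite{Ra}, and for nilpotent Belavin-Drinfeld triples the corresponding
subalgebras were determined by Negron \cite{N}. Our contribution is
Lemma~\ref{key}, which replaces the computations of
\cite[Sections 5.3 and 5.4]{EN}.

\section{The weak Hopf algebra of a dynamical twist}
\label{wha}

The ground field $k$ is algebraically closed. Subscripts indicate tensor factors,
and we abbreviate $X_{12,3}=(\Delta\ot\id)X$ and $X_{1,23}=(\id\ot\Delta)X$.

\subsection{Definitions}
Following \cite{BNSz}, an algebra and coalgebra $H$ is a \emph{weak bialgebra} if
$\Delta$ is multiplicative and
\begin{gather}
\eps(xyz)=\eps(xy_{(1)})\eps(y_{(2)}z)=\eps(xy_{(2)})\eps(y_{(1)}z),
\label{wcounit}\\
(\Delta\ot\id)\Delta(1)=\Delta(1)_{12}\Delta(1)_{23}
=\Delta(1)_{23}\Delta(1)_{12}.
\label{wunit}
\end{gather}
Put $\eps_t(x)=\eps(1_{(1)}x)1_{(2)}$ and $\eps_s(x)=1_{(1)}\eps(x1_{(2)})$. Then
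$H$ is a \emph{weak Hopf algebra} if there is a linear map $S:H\to H$,
necessarily unique, such that
\begin{equation}\label{antipode}
x_{(1)}S(x_{(2)})=\eps_t(x),\quad S(x_{(1)})x_{(2)}=\eps_s(x),\quad
S(x_{(1)})x_{(2)}S(x_{(3)})=S(x).
\end{equation}

Let $(U,R)$ be a finite dimensional quasitriangular Hopf algebra, so that
$R_{12,3}=R_{13}R_{23}$ and $R_{1,23}=R_{13}R_{12}$. Let $G$ be a finite Abelian
group whose function algebra is a Hopf subalgebra of $U$, with primitive
idempotents $P_\mu$, $\mu\in G$. An element of $U\ot U$ has \emph{zero weight} if
it commutes with all $\Delta(P_\mu)$. For a function $f$ on $G$, the symbol
$f(\lambda\pm h^{(i)})$ stands for $\sum_\mu f(\lambda\pm\mu)(P_\mu)_i$.

\begin{definition}
A \emph{dynamical twist} is a function $\tJ:G\to U\ot U$ with invertible values
of zero weight, such that
$(\eps\ot\id)\tJ(\lambda)=(\id\ot\eps)\tJ(\lambda)=1$ and
\begin{equation}\label{cocycle}
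\tJ_{12,3}(\lambda)\,\tJ_{12}(\lambda+h^{(3)})
=\tJ_{1,23}(\lambda)\,\tJ_{23}(\lambda).
\end{equation}
\end{definition}

Let $M$ be the matrix algebra with matrix units $e_{\lambda,\mu}$,
$\lambda,\mu\in G$. Given a dynamical twist, let $H=H_\tJ$ be the algebra
$M\ot U$, equipped with $\eps(e_{\lambda,\mu}u)=\eps(u)$ and
\begin{equation}\label{coprod}
\Delta_\tJ(e_{\lambda,\mu}u)=\sum_{\alpha,\beta\in G}
(e_{\lambda+\alpha,\mu+\beta}\ot e_{\lambda,\mu})
(1\ot P_\alpha)\tJ(\lambda)^{-1}\Delta(u)\tJ(\mu)(1\ot P_\beta).
\end{equation}
Put $R^\tJ(\lambda)=\tJ_{21}(\lambda)^{-1}R\,\tJ(\lambda)$ and
\begin{equation}\label{bigR}
\mR=\sum_{\lambda,\mu,\nu\in G}(e_{\lambda,\lambda+\nu}\ot e_{\lambda+\mu,\lambda})
(P_\mu\ot1)R^\tJ(\lambda)(1\ot P_\nu)\in H\ot H.
\end{equation}
These are the comultiplication and the $R$-matrix of
\cite[Sections 4.2 and 4.4]{EN}, written out in full.

\subsection{The structure of $H_\tJ$}

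\begin{proposition}\label{bialg}
$H_\tJ$ is a weak bialgebra, and
\begin{equation}\label{hex}
(\Delta_\tJ\ot\id)\mR=\mR_{13}\mR_{23},\qquad
(\id\ot\Delta_\tJ)\mR=\mR_{13}\mR_{12}.
\end{equation}
\end{proposition}

\begin{proof}
The counit axiom is read off from \eqref{coprod}. Applying the counit of $U$ to
both factors of \eqref{coprod} leaves
$\eps(u)\,e_{\lambda,\mu}\ot e_{\lambda,\mu}$, and this gives \eqref{wcounit}.

We check the remaining identities in modules. For a $U$-module $V$, let
$\tilde V=k^G\ot V$ be the $H$-module spanned by copies $v^\lambda$ of the vectors
$v\in V$, with $(e_{\lambda,\mu}u)v^\kappa=\delta_{\mu\kappa}(uv)^\lambda$. It is
faithful when $V=U$. If $v\in P_\alpha V$, we call $v^\lambda$ an \emph{arrow}
from $\lambda$ to $\lambda+\alpha$. A tensor product of arrows is a \emph{path} if
each factor ends where its left neighbour starts. Let $\Pi$ be the projection that
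fixes paths and kills all other tensor products of arrows. Define
$$
j:\tilde V\ot\tilde W\to\widetilde{V\ot W},\qquad
j(v^\kappa\ot w^\lambda)
=\big(\tJ(\lambda)(v\ot P_{\kappa-\lambda}w)\big)^\lambda .
$$
This map is natural in $V$ and $W$, satisfies $j\Pi=j$, and is bijective on the
span of paths. It preserves starting points and end points, because $\tJ$ has zero
weight. Let $\bj$ be its inverse with values in the span of paths, so that
$j\bj=\id$ and $\bj j=\Pi$. Write $\check R$ and $\cR$ for $R$ and $\mR$ followed
by the flip. Then \eqref{coprod} and \eqref{bigR} say that
$$
\Delta_\tJ(x)=\bj\,x\,j,\qquad \cR=\bj\,\check R\,j .
$$
In particular, $\Delta_\tJ$ is multiplicative and $\Delta_\tJ(1)=\Pi$.

On three factors, $j(j\ot\id)$ and $j(\id\ot j)$ both vanish on $\ker\Pi$, and
they agree on paths by \eqref{cocycle}. Call this map $j_3$. It is bijective on
the span of paths, with inverse $\bj_3=(\bj\ot\id)\bj=(\id\ot\bj)\bj$. So both
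iterated coproducts of $x$ equal $\bj_3\,x\,j_3$. Also, all three sides of
\eqref{wunit} equal $\Pi$.

By naturality, $j_3\cR_{12}=\check R_{12}j_3$ and $j_3\cR_{23}=\check R_{23}j_3$.
The operator $\cR$ kills $\ker\Pi$ and takes a path to a combination of paths with
the same starting point and end point. Therefore $\cR_{12}\cR_{23}$ takes values
in the span of paths, and
$$
\cR_{12}\cR_{23}=\bj_3j_3\cR_{12}\cR_{23}=\bj_3\check R_{12}\check R_{23}j_3
=\bj_3\check R_{V\ot W,X}\,j_3=(\id\ot\bj)\,\cR\,(j\ot\id)
$$
on $\tilde V\ot\tilde W\ot\tilde X$. Up to a cyclic permutation of the factors,
this is the first identity in \eqref{hex}. In the same way
$\cR_{23}\cR_{12}=\bj_3\check R_{V,W\ot X}\,j_3=(\bj\ot\id)\cR(\id\ot j)$, which is
the second.
\end{proof}

Let $D_\tJ=H_\tJ^{*op}$ be the dual weak bialgebra with the opposite
multiplication, and put
$$
\rho:D_\tJ\to H_\tJ,\qquad \rho(\phi)=(\id\ot\phi)\mR .
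$$
By \eqref{hex}, $\rho$ is multiplicative and comultiplicative.

\begin{remark}
For $x\in U^*$, let $x_{\lambda,\mu}$ be the functional
$e_{\lambda',\mu'}u\mapsto\delta_{\lambda\lambda'}\delta_{\mu\mu'}x(u)$. Suppose
that $x(u)=x(P_\alpha uP_\beta)$ for all $u$. Transposing \eqref{coprod} gives
$$
x_{\lambda,\mu}\,y_{\lambda',\mu'}
=\delta_{\lambda',\lambda+\alpha}\,\delta_{\mu',\mu+\beta}\,z_{\lambda,\mu},
\qquad z(u)=(y\ot x)\big(\tJ(\lambda)^{-1}\Delta(u)\tJ(\mu)\big).
$$
This is the product of the dynamical quantum group of \cite{EV}, in the form used
in \cite[Section 4.3]{EN}. So our $D_\tJ$ is the one considered there.
\end{remark}

\begin{lemma}\label{onto}
If $\rho$ is surjective, then $H_\tJ$ and $D_\tJ$ are weak Hopf algebras and
$\rho$ is an isomorphism between them.
\end{lemma}

\begin{proof}
By dimension, $\rho$ is an isomorphism of weak bialgebras. As antipodes are
unique, it remains to find one for $H_\tJ$. Set
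$$
\bmR=\sum_{\lambda,\mu,\nu}(e_{\lambda+\nu,\lambda}\ot e_{\lambda,\lambda+\mu})
(1\ot P_\nu)R^\tJ(\lambda)^{-1}(P_\mu\ot1).
$$
We have
$\Delta_\tJ(1)=\sum_{\lambda,\alpha}e_{\lambda+\alpha,\lambda+\alpha}\ot
e_{\lambda,\lambda}P_\alpha$, so that
$$
\eps_t(e_{\lambda,\mu}u)=\eps(u)\sum_\alpha e_{\lambda-\alpha,\lambda-\alpha}P_\alpha,
\qquad \eps_s(e_{\lambda,\mu}u)=\eps(u)\,e_{\mu,\mu}.
$$
Multiplying matrix units, and using $(\eps\ot\id)R^\tJ(\lambda)=1$, we get
$$
\mR\bmR=\Delta_\tJ(1)_{21}=(\eps_t\ot\id)\mR,\qquad
\bmR\mR=\Delta_\tJ(1)=(\eps_s\ot\id)\mR,\qquad \bmR\mR\bmR=\bmR .
$$
Define $S$ by $S(\rho(\phi))=(\id\ot\phi)\bmR$, that is, $(S\ot\id)\mR=\bmR$. By
the first identity in \eqref{hex}, applying $\id\ot\phi$ to the last display
yields the three axioms \eqref{antipode} for $x=\rho(\phi)$.
\end{proof}

\section{The dynamical twist of $U_q(\g)$}
\label{twist}

\subsection{The small quantum group}
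\label{qg}
Let $\g$ be simple and simply laced, with simple roots $\alpha_i$ and root lattice
$Q$. Let $T$ be an automorphism of its Dynkin diagram, of order $n\geq1$. Fix an
odd $\ell\geq3$ prime to $n$ and to the determinant of the Cartan matrix, and a
primitive $\ell$th root of unity $q\in k$. The Cartan matrix defines a
non-degenerate $T$-invariant form $(\cdot,\cdot)$ on $\TT=Q/\ell Q$.

From now on $U=U_q(\g)$ is Lusztig's finite dimensional Hopf algebra \cite{L}. It
is generated by grouplike elements $K_\gamma$, $\gamma\in\TT$, and by $E_i,F_i$,
with
$$
\Delta(E_i)=E_i\ot1+K_{\alpha_i}\ot E_i,\qquad
\Delta(F_i)=F_i\ot K_{-\alpha_i}+1\ot F_i .
$$
It is $Q$-graded, with $E_i\in U[\alpha_i]$, $F_i\in U[-\alpha_i]$ and
$K_\gamma\in U[0]$, and $\Ad K_\gamma$ acts on $U[\beta]$ by $q^{(\gamma,\beta)}$.
Let $U_0$ be the span of the $K_\gamma$. Let $U_+$ (resp.\ $U_-$) be generated by
$U_0$ and the $E_i$ (resp.\ the $F_i$). Then $U_\pm=U_0\oplus I_\pm$, where the
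nilpotent ideal $I_\pm$ is the sum of the components of non-zero degree. The
degrees occurring in $I_-$ are the negatives of those occurring in $I_+$. The
primitive idempotents of $U_0$ are
$p_\beta=|\TT|^{-1}\sum_\gamma q^{(\beta,\gamma)}K_\gamma$, and we put
$\Omega=\sum_\beta K_\beta\ot p_\beta$.

We need two standard facts (see \cite{L}, \cite{Ro}, \cite[Section XI.6.3]{Tu}).
First, the triangular decomposition gives
\begin{equation}\label{tri}
U=U_+\oplus UI_-=U_0\oplus I_+\oplus UI_- .
\end{equation}
Second, $U$ is quasitriangular. Its $R$-matrix is the canonical element of
Drinfeld's non-degenerate skew Hopf pairing between $U_+$ and $U_-$, and
\begin{equation}\label{R}
R=\Big(1+(q^{-1}-q)\sum_iE_i\ot F_i+\cdots\Big)\Omega ,
\end{equation}
where the omitted terms lie in the spaces $U_+[\beta]\ot U_-[-\beta]$ with $\beta$
of height at least $2$.

By permuting generators, $T$ acts on $U$ as a Hopf automorphism. A skew Hopf
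pairing is determined by its values on generators. In our case these are
determined by the displayed terms of \eqref{R}, which are fixed by $T\ot T$.
Hence $(T\ot T)R=R$.

Choose $\Lambda_i\in k^\times$ with $\Lambda_{T(i)}=\Lambda_i$. Let $\Lambda$ be
the Hopf automorphism of $U$ that acts on $U[\beta]$, $\beta=\sum\beta_i\alpha_i$,
by $\Lambda_\beta=\prod\Lambda_i^{\beta_i}$. It commutes with $T$, and
$(\Lambda\ot\Lambda)R=R$. We assume that $\Lambda$ is \emph{generic}:
\begin{equation}\label{generic}
\Lambda_\beta^{n\ell}\neq1\quad\mbox{for every degree $\beta$ occurring in }I_+ .
\end{equation}

\subsection{The Cartan part}
The endomorphism $\pi=n^{-1}(1+T+\dots+T^{n-1})$ of $\TT$ is the orthogonal
projection onto the subgroup $G$ of $T$-invariants. Thus $\TT=G\oplus G^\perp$,
and $1-T$ is invertible on $G^\perp$. The elements
$P_\mu=\sum_{\pi\beta=\mu}p_\beta$, $\mu\in G$, are the primitive idempotents of
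the span of the $K_\lambda$, $\lambda\in G$. This identifies that span with the
Hopf algebra of functions on $G$.

For an endomorphism $f$ of $\TT$, with adjoint $f^*$, put
$$
\Omega^f=\sum_\beta K_{f\beta}\ot p_\beta
=\sum_{\alpha,\beta}q^{-(\alpha,f\beta)}\,p_\alpha\ot p_\beta .
$$
Then $\Omega^f_{12,3}=\Omega^f_{13}\Omega^f_{23}$ and
$\Omega^f_{1,23}=\Omega^f_{12}\Omega^f_{13}$, and
$$
\Omega^f\Omega^{f'}=\Omega^{f+f'},\quad \Omega^f_{21}=\Omega^{f^*},\quad
(T\ot\id)\Omega^f=\Omega^{Tf},\quad (\id\ot T)\Omega^f=\Omega^{fT^{-1}} .
$$
Let $z$ be $0$ on $G$ and $(1-T)^{-1}T$ on $G^\perp$. We set
$$
Z=\Omega^z,\qquad
\omega=\Omega^\pi=\sum_{\mu\in G}K_\mu\ot P_\mu=\sum_{\mu\in G}P_\mu\ot K_\mu .
$$

Adjoin to $U$ an invertible grouplike element $t$ with $tut^{-1}=T\Lambda(u)$, and
for $\lambda\in G$ put $g=g(\lambda)=tK_\lambda$. Then $g$ commutes with the
$P_\mu$, and $g_1g_2$ commutes with $R$, $Z$ and $\omega$. Since $T(1+z)=z+\pi$,
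\begin{equation}\label{zero}
g_1\Omega Z=Zg_1\omega,\qquad g_2^{-1}\Omega Z=Zg_2^{-1}\omega ;
\end{equation}
the second identity is the first one multiplied by $(g_1g_2)^{-1}$. Also,
\begin{equation}\label{shift}
g_1(\lambda)\,\omega_{13}=g_1(\lambda+h^{(3)}),\qquad
g_3(\lambda)^{-1}\omega_{13}=g_3(\lambda-h^{(1)})^{-1}.
\end{equation}

\begin{remark}
Our assumptions are those of \cite[Section 5.2]{EN} for the triple
$(\Gamma,\Gamma,T)$. The lattice $L$ there is $Q^T$, and $[Q:L+L^\perp]$ is the
product of the lengths of the orbits of $T$. So $\ell$ is prime to this index
exactly when it is prime to $n$. Our $G$ and $\omega$ are called $\TT_L$ and
$\Omega_L$ there, and \eqref{generic} is the condition on the spectrum of
$\Lambda$, imposed on $I_+$. For $T=\id$ we have $G=\TT$, $\omega=\Omega$ and
$Z=1$.
\end{remark}

\subsection{The ABRR equation}

\begin{lemma}\label{rigid}
Let $y=g_i^{\pm1}w$, where $w\in U^{\ot r}$ is a product of elements
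$\omega_{ab}$. If $X\in U^{\ot r}$ commutes with $y$, and its $i$th factor lies in
$U_+$ or in $U_-$, then its $i$th factor lies in $U_0$.
\end{lemma}

\begin{proof}
The element $w$ commutes with $g_i$, and $w^\ell=1$. So $(\Ad y)^{n\ell}$ is the
operator $\Lambda^{\pm n\ell}$ in the $i$th factor. Now apply \eqref{generic}.
\end{proof}

\begin{proposition}\label{abrr}
For each $\lambda\in G$, exactly one element $J=J(\lambda)$ of $Z+I_+\ot I_-$
satisfies the ABRR equation
\begin{equation}\label{left}
g_1RJ=Jg_1\omega .
\end{equation}
It is invertible, has zero weight, and also satisfies
\begin{equation}\label{right}
g_2^{-1}RJ=Jg_2^{-1}\omega .
\end{equation}
\end{proposition}

\begin{proof}
Let $y=g_1\omega$ and $\xi=\Ad y$. By \eqref{R} and \eqref{zero},
$Z^{-1}g_1RZ=(1+N)y$ with $N\in I_+\ot I_-$. For $J=Z(1+X)$, equation \eqref{left}
reads
$$
(1-\xi)X-N\,\xi(X)=N,\qquad X\in I_+\ot I_- .
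$$
On $I_+\ot I_-$, the operator $1-\xi$ is injective by Lemma~\ref{rigid}, and it
preserves the height of the first factor. The operator $X\mapsto N\xi(X)$ raises
this height. So there is exactly one solution, and $J$ is invertible because $X$
is nilpotent.

Conjugation by $t\ot t$, or by $K_\mu\ot K_\mu$ with $\mu\in G$, fixes $g_1$, $R$,
$\omega$ and $Z$. By uniqueness it fixes $J$. Hence $J$ has zero weight and
commutes with $g_1g_2$. Multiplying \eqref{left} by $(g_1g_2)^{-1}$ gives
\eqref{right}.
\end{proof}

\begin{proposition}\label{istwist}
The function
$$
\tJ(\lambda)=J(2\lambda+h^{(1)}+h^{(2)})
=\sum_{\sigma\in G}J(2\lambda+\sigma)\Delta(P_\sigma)
$$
is a dynamical twist for $U$.
\end{proposition}

\begin{proof}
The element $\tJ(\lambda)$ has zero weight and lies in $Z+I_+\ot I_-$, so only
\eqref{cocycle} needs proof. We will show that the invertible elements
$$
X=J_{12,3}(\lambda)J_{12}(\lambda+h^{(3)}),\qquad
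X'=J_{1,23}(\lambda)J_{23}(\lambda-h^{(1)})
$$
of $U_+\ot U\ot U_-$ are equal. All their factors commute with the total weight
$h^{(1)}+h^{(2)}+h^{(3)}$. So we may then substitute
$2\lambda+h^{(1)}+h^{(2)}+h^{(3)}$ for $\lambda$, and this gives \eqref{cocycle}.

Put
$$
Y=g_1R_{13}R_{12},\quad Y'=g_3^{-1}R_{13}R_{23},\quad
y=g_1\omega_{12}\omega_{13},\quad y'=g_3^{-1}\omega_{13}\omega_{23}.
$$
Clearly $y$ commutes with $y'$. Since $g_1g_3$ commutes with $R_{13}$, the
Yang-Baxter equation gives
$$
YY'=g_1R_{13}g_3^{-1}\,R_{12}R_{13}R_{23}
=g_3^{-1}R_{13}g_1\,R_{23}R_{13}R_{12}=Y'Y .
$$
As $J$ has zero weight, $y$ commutes with $J_{23}(\lambda-h^{(1)})$ and $y'$
commutes with $J_{12}(\lambda+h^{(3)})$. Applying $\id\ot\Delta$ to \eqref{left}
and $\Delta\ot\id$ to \eqref{right}, we therefore get
$$
X'^{-1}YX'=y,\qquad X^{-1}Y'X=y' .
$$

It follows that $X^{-1}YXy^{-1}\in U\ot U\ot U_-$ commutes with $y'$. By
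Lemma~\ref{rigid}, $X^{-1}YX$ is unchanged when the homomorphism $U_-\to U_0$ is
applied to its third factor. This replaces $R_{13}$ by $\Omega_{13}$, and
$J_{12,3}$ by $Z_{12,3}=Z_{13}Z_{23}$, which commutes with $R_{12}$. Using
\eqref{zero}, \eqref{shift} and \eqref{left} in turn, we find
\begin{align*}
X^{-1}YX&=J_{12}(\lambda+h^{(3)})^{-1}\,(Z_{13}^{-1}g_1\Omega_{13}Z_{13})\,
R_{12}\,J_{12}(\lambda+h^{(3)})\\
&=J_{12}(\lambda+h^{(3)})^{-1}\,g_1(\lambda+h^{(3)})\,
R_{12}\,J_{12}(\lambda+h^{(3)})=y .
\end{align*}
Symmetrically, $X'^{-1}Y'X'y'^{-1}\in U_+\ot U\ot U$ commutes with $y$. Applying
$U_+\to U_0$ to the first factor and using \eqref{right}, we find
$$
X'^{-1}Y'X'=J_{23}(\lambda-h^{(1)})^{-1}\,g_3(\lambda-h^{(1)})^{-1}\,
R_{23}\,J_{23}(\lambda-h^{(1)})=y' .
$$

Thus $X^{-1}X'$ commutes with both $y$ and $y'$, and so lies in $U_0\ot U\ot U_0$.
But projecting the two outer factors to $U_0$ sends both $X$ and $X'$ to
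$Z_{12}Z_{13}Z_{23}$. Hence $X^{-1}X'=1$.
\end{proof}

\section{Self-duality}
\label{self}

\subsection{Recovering $R$ from its twist}

\begin{lemma}\label{key}
Let $J=J(\lambda)$ for some $\lambda\in G$, and let $B_0$ be a subalgebra of $U$
containing $U_0$. If $J_{21}^{-1}RJ\in B_0\ot U$, then $B_0=U$.
\end{lemma}

\begin{proof}
The finite dimensional algebra $\mathcal B=B_0\ot U$ contains $U_0\ot U_0$ and is
closed under inverses. It is also stable under every linear map of the second
factor.

Apply to the second factor of $J_{21}^{-1}RJ$ the projection $U\to U_+$ along
$UI_-$, which is left $U_+$-linear. Since $J_{21}^{-1}\in U\ot U_+$ and
$RJ\in\Omega Z+U\ot I_-$, the result is $J_{21}^{-1}\Omega Z$. Therefore
$$
J_{21}\in\mathcal B,\qquad RJ=J_{21}\,(J_{21}^{-1}RJ)\in\mathcal B .
$$
Conjugation by $g_2$ acts in the second factor only. So the flip of \eqref{left},
and \eqref{right}, give
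$$
R_{21}J_{21}=(g_2^{-1}J_{21}g_2)\,\omega\in\mathcal B,\qquad
J=(g_2^{-1}RJg_2)\,\omega^{-1}\in\mathcal B .
$$
Hence $R_{21}=(R_{21}J_{21})J_{21}^{-1}$ and $R=(RJ)J^{-1}$ belong to
$\mathcal B$. Project the second factors of $R_{21}\Omega^{-1}$ and $R\Omega^{-1}$
to $U[\alpha_i]$ and $U[-\alpha_i]$ respectively. By \eqref{R}, we obtain
$F_i,E_i\in B_0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Etingof and Nikshych]\label{main}
Let $T$ be any automorphism of the Dynkin diagram of $\g$, possibly the identity,
and let $\ell$ and $\Lambda$ be as in Section~\ref{qg}. Let $\tJ$ be the dynamical
twist of Proposition~\ref{istwist}. Then $H_\tJ$ is a weak Hopf algebra, and
$$
\rho:D_\tJ=H_\tJ^{*op}\to H_\tJ,\qquad \rho(\phi)=(\id\ot\phi)\mR,
$$
is an isomorphism of weak Hopf algebras.
\end{theorem}

\begin{proof}
Let $B$ be the image of $\rho$. It is closed under multiplication, and
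$\mR\in B\ot H$. By Lemma~\ref{onto}, it suffices to show that $B=H$.

In the second factor of \eqref{bigR}, the matrix unit determines $\lambda$ and
$\mu$, and right multiplication by $P_\nu$ selects $\nu$. So for all
$\lambda,\mu,\nu\in G$,
\begin{equation}\label{terms}
(e_{\lambda,\lambda+\nu}P_\mu\ot1)\,R^\tJ(\lambda)\,(1\ot P_\nu)\in B\ot U .
\end{equation}

Project the second factor to $U_0$ along $I_+\oplus UI_-$, see \eqref{tri}. This
replaces $R^\tJ(\lambda)$ by $Z_{21}^{-1}\Omega Z=\Omega^c$, where $c=1+z-z^*$.
Hence $e_{\lambda,\lambda+\nu}P_\mu K_{c\beta}\in B$ for all
$\beta\in\nu+G^\perp$. On $G$ we have $c=1$. On $G^\perp$ we have
$z^*=(T-1)^{-1}$, so $c=2(1-T)^{-1}$, which is invertible because $\ell$ is odd.
Thus $c\beta$ runs over the whole coset $\nu+G^\perp$. As each $K_\gamma$ with
$\gamma\in G$ multiplies $P_\mu$ by a scalar, the elements $P_\mu K_{c\beta}$ span
$P_\mu U_0$. We conclude that $M\ot U_0\subset B$.

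A subalgebra of $M\ot U$ containing $M\ot U_0$ has the form $M\ot B_0$, where
$B_0$ is a subalgebra of $U$ containing $U_0$. We may therefore drop the matrix
unit in \eqref{terms} and sum over $\mu$ and $\nu$. This gives
$R^\tJ(\lambda)\in B_0\ot U$ for all $\lambda$. Since $J$ and $R$ have zero
weight,
$$
J_{21}(0)^{-1}R\,J(0)=\sum_{\sigma\in G}R^\tJ(-\sigma/2)\,\Delta(P_\sigma)
\in B_0\ot U .
$$
By Lemma~\ref{key}, $B_0=U$, and so $B=H$.
\end{proof}

\begin{corollary}
The tensor category $\Rep(D_\tJ)$ is equivalent to $\Rep(U)$. In particular, up to
equivalence it depends neither on $T$ nor on $\Lambda$.
\end{corollary}

\begin{proof}
The functor $V\mapsto\tilde V$ is a Morita equivalence from $\Rep(U)$ to
$\Rep(H_\tJ)$. The tensor product of $\tilde V$ and $\tilde W$ in $\Rep(H_\tJ)$ is
$\Delta_\tJ(1)(\tilde V\ot\tilde W)$, the span of paths. By the proof of
Proposition~\ref{bialg}, the maps $j$ form a tensor structure on this functor. It
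remains to apply Theorem~\ref{main}.
\end{proof}

\end{document}
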